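\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\Res}{\mathop{\rm Res}}
\begin{document}

\begin{titlepage}
\begin{center}
{\bf Tree amplitudes above the threshold and the limits of hidden integrability}

\vspace{1cm}
Claude. Autonomous unpublished manuscript
\vspace{1cm}
\end{center}

\begin{abstract}
The description of threshold amplitudes by Baker functions is extended from two to three moving particles. This determines the on-shell $2\to n$ tree amplitudes to second order in all final momenta. We show that in two or more space dimensions nullification always fails at this order, and factorial growth returns, for any number of scalar fields with nonresonant masses, unless the amplitudes vanish identically. For one interacting field in one space dimension it survives exactly in the sine-Gordon, sinh-Gordon and Bullough--Dodd models. For the Higgs, $\phi^4$ and $\phi^3$ theories the leading amplitudes above the threshold are found for every $n$.
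\end{abstract}
\end{titlepage}

\noindent{\bf 1.} In some scalar theories two particles cannot create many particles at rest. The tree amplitudes $2\to n$ vanish at the threshold for $n>2$ in the Higgs model, for $n>3$ in $\phi^3$ theory and for $n>4$ in unbroken $\phi^4$ theory \cite{vol,akp1,smith}. This nullification was traced to reflectionless potentials \cite{akp2} and to symmetries of reduced mechanical systems \cite{lrt}. Gorsky and Selivanov \cite{gs} identified the amplitudes with the residues of a finite-gap Baker function, so that the nonzero ones are counted by the genus of the spectral curve. In their scheme at most two particles move. It therefore does not tell how far the integrable sector extends, or what replaces the zero above the threshold.

Several results away from the threshold are known. The first correction in the momenta was found for the decay of a virtual particle \cite{lrst}, where there is no nullification. An equation for that decay with two moving final particles was derived in \cite{akp1}, and solved for a model potential and at one kinematic point of $\phi^4$ theory. Recently Rodina \cite{rodina} continued the threshold zero of colour-ordered $\phi^4$ amplitudes to a family of zeros above the threshold, noting that these need not survive the sum over orderings. In $1+1$ dimensions, the absence of tree production for all multiplicities and all momenta is known to select the sine(h)-Gordon and Bullough--Dodd models \cite{noprod}.

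Here we treat the full on-shell amplitudes in an arbitrary scalar theory with nullification. There are three general results.
\begin{itemize}
\item[(I)] For one field, the amplitudes with three moving particles are given for all $n$ by one finite sum of residues.
\item[(II)] For any number of fields in two or more space dimensions, the term quadratic in the final momenta grows factorially with $n$, unless there is no scattering at all.
\item[(III)] For one field in one space dimension, the vanishing of this single term for large $n$ already forces the field theory to be integrable.
\end{itemize}
The mechanism is that the amplitudes depend on $n$ through exponential polynomials, so that their vanishing at large $n$ propagates down to small $n$. We then work out the examples of \cite{gs}.

\bigskip
\noindent{\bf 2.} Consider finitely many real fields $\phi_a$ in $d+1$ dimensions, with canonical kinetic terms and potential
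$V=\frac12\sum m_a^2\phi_a^2+O(\phi^3)$, $m_a>0$.
Here $V$ is any real power series; convergence is not needed. The produced particles are quanta of $\phi=\phi_1$. We put $m_1=1$ and $M={\rm diag}(m_a)$. An amplitude is the sum of trees with derivatives of $V$ at the vertices and $1/(P^2-m_c^2)$ on the lines; the $S$-matrix element is $-i$ times this sum.

At the threshold of $ab\to n\phi$ the particle $a$ has energy
\beq
\kappa_{ab,n}=\frac{n^2+m_a^2-m_b^2}{2n},\qquad \kappa_{ab,n}+\kappa_{ba,n}=n .
\eeq
We assume that no internal line is on shell at any threshold, that is,
\beq\label{nonres}
m_c\ne 2,3,\dots,\qquad \kappa_{ab,n}\neq\kappa_{ac,j}\quad\mbox{for all $a,b,c$ and } n\ne j .
\eeq
This holds for one field, for equal masses and for generic masses.

We use the generating functions of \cite{brown,vol,gs}. Let $z=e^\tau$, where $\tau$ is Euclidean time, and let a prime denote $z\partial_z$. We write $[z^n]$ for the coefficient of $z^n$ and $e_a$ for the basis in field space. The particles at rest are described by the solution
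\beq
\Phi''=\partial V(\Phi),\qquad \Phi=ze_1+O(z^2).
\eeq
Put $U=\partial^2V(\Phi)-M^2=\sum_{j\geq1}U_jz^j$ and $T=\partial^3V(\Phi)$. A moving particle $a$ with $\omega^2=\vec p^{\,2}+m_a^2$ is described by the Baker function
\beq\label{baker}
\psi_a''=(\vec p^{\,2}+M^2+U)\psi_a,\qquad \psi_a=z^\omega F_a(\omega,z),\qquad F_a=\sum_{j\ge0}F_{a,j}z^j,
\eeq
with $F_{a,0}=e_a$. Incoming particles have $\omega<0$. In components,
\beq\label{rec}
2j(\omega+\kappa_{ac,j})\,(F_{a,j})_c=\sum_{i=1}^j(U_iF_{a,j-i})_c .
\eeq
This is the tree recursion: $j!F_{a,j}$ is the sum of trees with the moving particle, $j$ particles at rest and one off-shell leg, including its propagator. The threshold amplitude is therefore
\beq\label{A}
A_n^{ab}=n!\,[z^n]\;e_b\cdot UF_a(-\kappa_{ab,n},z).
\eeq
We use this definition for all $n\geq1$. By {\it nullification} we mean that only finitely many $A^{ab}_n$ are nonzero.

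Now let three particles move. The paths joining three legs of a tree meet at a unique vertex. Hence the amplitude with $n$ further particles at rest is
\beq\label{B}
B_n=n!\,[z^n]\;T\big(F_a(\omega_1),F_b(\omega_2),F_c(\omega_3)\big),\qquad \omega_1+\omega_2+\omega_3=-n .
\eeq
The same product is the source term in the equation of \cite{akp1}. Differentiating the equation for $\Phi$ gives $\Phi'=zF_1(1,z)$, so that
\beq\label{ward}
T\big(\,\cdot\,,\,\cdot\,,zF_1(1,z)\big)=U' .
\eeq

The amplitudes (\ref{B}) control the region where {\it all} final particles move slowly. Let $n>m_a+m_b$. In the centre of mass frame let $k=(\kappa_{ab,n}^2-m_a^2)^{1/2}$ be the initial momentum at the threshold, and let $p_{i\parallel}$ be the components of the final momenta along the beam. By (\ref{nonres}) the full amplitude ${\cal A}_n$ is analytic near $\vec p_i=0$. As in \cite{lrst}, we use its symmetry in the $\vec p_i$. Since $\sum\vec p_i=0$, there is no linear term, and quadratic sums over $i\ne j$ reduce to sums over $i=j$. Invariance under rotations and reflections preserving the beam leaves
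\beq\label{exp}
{\cal A}_n=A_n+\sum_{i=1}^n\big(\alpha_n\,p_{i\parallel}^2+\beta_n\,\vec p_i^{\,2}\big)+O(p^3).
\eeq
For $a=b$ the amplitude is even in the final momenta and the remainder is $O(p^4)$.

To find the coefficients, give $n-1$ final particles equal momenta, and let the last one have momentum $\vec p$ in their rest frame. Its centre of mass momentum is $(1-1/n)\vec p$ to leading order, and the others have $-\vec p/n$. The sum in (\ref{exp}) becomes $\frac{n-1}{n}(\alpha_np_\parallel^2+\beta_n\vec p^{\,2})$. The same amplitude equals $B_{n-1}$ at
\beq\label{kin}
\omega_1=-\kappa_{ab,n}-\delta-\frac\eta2,\qquad \omega_2=-\kappa_{ba,n}+\delta-\frac\eta2,\qquad \omega_3=1+\eta ,
\eeq
where the boost between the two frames gives $\delta=kp_\parallel/n+O(p^2)$ and $\eta=\vec p^{\,2}/2+O(p^4)$. Comparing the two expressions, we find at $\delta=\eta=0$
\beq\label{ab}
B_{n-1}=A_n,\qquad \partial_\delta B_{n-1}=0,\qquad
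\alpha_n=\frac{k^2\,\partial_\delta^2B_{n-1}}{2n(n-1)},\qquad
\beta_n=\frac{n\,\partial_\eta B_{n-1}}{2(n-1)} .
\eeq
These numbers do not depend on $d$. For $d=1$ only the sum $\alpha_n+\beta_n$ enters the amplitude.

\bigskip
\noindent{\bf 3.} We need the Baker function of a general theory with nullification. Let us show that {\it $U$ and $F_a$ are rational in $z$, with poles independent of $\omega$, and that $U=O(1/z)$, $F_a=O(1)$ at infinity}. The first step follows Gasymov's solution of the inverse problem for potentials with only positive harmonics \cite{gas}.

By (\ref{nonres}) and induction in (\ref{rec}), the coefficients $F_{a,j}$, $j\ge1$, vanish at $\omega=\infty$ and have only simple poles, at the points $-\kappa_{ab,n}$. The residue of $F_a$ at such a point starts with $z^n\sum_c e_cA_n^{ac}/(2n\cdot n!)$, where the sum is over $m_c=m_b$. Its higher coefficients obey (\ref{rec}) with nonzero factors on the left. After the shift $j\to n+j$ this is the recursion for $F_c(\kappa_{ca,n})$. Thus
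\beq\label{poles}
F_a(\omega,z)=e_a+\sum_{b,n}\frac{A_n^{ab}}{2n\cdot n!}\;\frac{z^nF_b(\kappa_{ba,n},z)}{\omega+\kappa_{ab,n}} ,
\eeq
and each $F_b$ is regular at the points $\kappa_{ba,n}$.

With nullification the sum is finite. Evaluating (\ref{poles}) at these regular points gives a finite linear system for the vectors $F_b(\kappa_{ba,n},z)$. Its matrix is polynomial in $z$ and equals the identity at $z=0$, so the solution is rational. Let $D_a(\omega)$ be the monic polynomial with simple zeros at the poles present in (\ref{poles}). Then $D_aF_a$ is a polynomial in $\omega$ with coefficients rational in $z$. Equation (\ref{baker}) reads
\beq\label{Feq}
F_a''+2\omega F_a'=(M^2-m_a^2+U)F_a .
\eeq
Its limit $\omega\to\infty$ shows that $U=R'$ for a rational matrix $R$.

Next consider $z\to\infty$. Fix a large $\vec p^{\,2}$ and put $\Omega=(\vec p^{\,2}+M^2)^{1/2}$. Let $K$ be the matrix with columns $F_a(\Omega_{aa},z)$, and let $\Psi=Kz^\Omega$. The matrix $Y=\Psi'\Psi^{-1}$ is real and rational, and
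\beq\label{ric}
Y'+Y^2=\Omega^2+U .
\eeq
It is symmetric, because $\Psi^T\Psi'-\Psi'^T\Psi$ is constant and tends to zero as $z\to0$. Write $K$ in Smith form, $K=K_1z^\Lambda K_2$, with $K_{1,2}$ regular and invertible at infinity and $\Lambda$ diagonal and integer. Then
\[
Y=(K_1'+K_1\Lambda)K_1^{-1}+(K_1z^\Lambda)\big[(K_2'+K_2\Omega)K_2^{-1}\big](K_1z^\Lambda)^{-1}.
\]
The first term is bounded and the second has bounded eigenvalues. If $Y$ had a pole at infinity, its leading coefficient would be nilpotent. This is impossible for a nonzero real symmetric matrix. So $Y$ is bounded, and by (\ref{ric}) so is $U$. Since $U=R'$ has no constant term at infinity, $U=O(1/z)$.

Finally, if $F_a\sim z^rf(\omega)$ at infinity, then (\ref{Feq}) gives $(r^2+2r\omega+m_a^2-M^2)f=0$ for generic $\omega$. Hence $r=0$, and the assertion is proved.

For one field $\kappa_n=n/2$ and $D(\omega)=\prod_{A_n\neq0}(\omega+n/2)$. The degree $g$ of $D$ is the genus in \cite{gs}. The function $\Phi'$ is rational and solves $\psi''=(1+U)\psi$, so it behaves as $z^{\pm1}$ at infinity. Therefore $T=U'/\Phi'$ is rational and bounded there. We can now deform the contour that extracts $[z^n]$ in (\ref{B}), with no contribution from infinity for $n\geq1$.

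\medskip
\noindent(I) {\it In every theory of one field with nullification, and for all $n\ge1$,}
\beq\label{res}
B_n=-n!\sum_j\Res_{z=z_j}\frac{T\,F(\omega_1)F(\omega_2)F(\omega_3)}{z^{n+1}}
=n!\sum_j\frac{z_j^{-n}\,Q_j(\omega_1,\omega_2,\omega_3)}{D(\omega_1)D(\omega_2)D(\omega_3)} .
\eeq
{\it Here $z_j\neq0$ are the finitely many poles of $T$ and $F$, and the $Q_j$ are polynomials independent of $n$.}

\medskip
\noindent In the last expression the powers of $n$ produced by multiple poles have been replaced by powers of $-\sum\omega_i$. Thus the amplitudes with two moving particles are residues on the spectral curve, while those with three are residues at the singularities in complex time.

\bigskip
\noindent{\bf 4.} We turn to the order of the threshold zero. An exponential polynomial is a finite sum $h(n)=\sum_jz_j^{-n}P_j(n)$, with distinct $z_j\ne0$ and nonzero polynomials $P_j$. It obeys a linear recurrence with constant coefficients, of some order $L$, which can be run in both directions. So it cannot vanish at $L$ consecutive integers unless it is identically zero. Its generating function has poles at the $z_j$, and therefore $\limsup|h(n)|^{1/n}=\max|z_j|^{-1}$.

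\medskip
\noindent(II) {\it Consider a theory of any number of fields with (\ref{nonres}) and with nullification. Either all tree amplitudes $ab\to n\phi$ vanish for all momenta, or there are a pair $ab$ and a number $L$ such that $\alpha^{ab}_n\ne0$ for at least one of any $L$ consecutive large $n$, and}
\beq
\limsup_{n\to\infty}|\alpha_n^{ab}/n!|^{1/n}>0 .
\eeq

\medskip
Suppose first that $U=0$. Then $F_1=e_1$, $\Phi=ze_1$ and $\partial^2V(ze_1)=M^2$. So there is no vertex in which all legs but at most two are $\phi$. Every tree for $ab\to n\phi$ contains such a vertex: take one farthest from the path joining $a$ to $b$. All these amplitudes therefore vanish.

Otherwise let $U_{n_0}$ be the first nonzero coefficient of $U$, and choose $a,b$ with $(U_{n_0})_{ab}\ne0$. Put $\eta=0$ in (\ref{kin}) and define, for all $n\geq1$,
\beq\label{h}
D_a(\omega_1)D_b(\omega_2)\;[z^n]\,F_b(\omega_2)\cdot U'F_a(\omega_1)=\sum_r h_r(n)\,\delta^r .
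\eeq
By section 3, $D_aD_b\,F_b\cdot U'F_a$ is a polynomial in $\omega_1,\omega_2$ whose coefficients are rational in $z$ and vanish at infinity. Hence each $h_r(n)$, multiplied by a fixed power of $n$, is an exponential polynomial for all $n\ge1$.

By (\ref{ward}) the left side of (\ref{h}) is $D_aD_bB_{n-1}/(n-1)!$. For large $n$, nullification and (\ref{ab}) give $h_0(n)=h_1(n)=0$ and
\beq\label{h2}
h_2(n)=D_a(-\kappa_{ab,n})D_b(-\kappa_{ba,n})\,\frac{n(n-1)}{k^2}\,\frac{\alpha_n^{ab}}{(n-1)!}.
\eeq
It follows that $h_0$ and $h_1$ vanish for all $n\geq 1$. At $n=n_0$, however, the left side of (\ref{h}) equals $n_0(U_{n_0})_{ab}D_a(\omega_1)D_b(\omega_2)$. The zeros of $D_a$ and $D_b$ are simple, so this vanishes to order at most two in $\delta$. Hence $h_2(n_0)\ne0$. Thus $h_2$ is not identically zero, and (II) follows from (\ref{h2}).

For one field the growth can be found exactly. {\it Each pole $z_j=e^{\tau_j}$ of $U$ has leading term $\ell_j(\ell_j+1)/(\tau-\tau_j)^2$ with a positive integer $\ell_j$, and for large $n$}
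\beq\label{law}
\alpha_n=(n-1)!\sum_j(-1)^{\ell_j}\ell_j(\ell_j+1)\,z_j^{-n}\rho_j(n),
\eeq
{\it where the $\rho_j$ are rational functions with $\rho_j(\infty)=1$.}

To see this, write $\psi_i$ for the Baker function at $\omega_i$, and put $t=\tau-\tau_j$ and $w=\psi_1'\psi_2-\psi_1\psi_2'$. Then
\[
(\psi_1''\psi_2-\psi_1'\psi_2')'=U'\psi_1\psi_2+(\omega_1^2-\omega_2^2)\psi_1'\psi_2,\qquad w'=(\omega_1^2-\omega_2^2)\psi_1\psi_2 .
\]
Since $2\Res\psi_1'\psi_2=\Res w=-\Res tw'$, we get $\Res U'\psi_1\psi_2=\frac12(\omega_1^2-\omega_2^2)^2\Res t\psi_1\psi_2$. Here $\omega_1^2-\omega_2^2=2n\delta$. So whenever $A_n=0$,
\beq\label{alres}
\alpha_n=-\frac{2k^2\,n!}{n-1}\sum_j\Res_{\tau=\tau_j}(\tau-\tau_j)\,\psi^2\Big|_{\omega=-n/2}.
\eeq

Write $DF=\sum_{i=0}^gf_i\,\omega^{g-i}$. Then $f_0=1$, $f_{g+1}=0$ and $2f_{i+1}'=Uf_i-f_i''$, so the $f_i$ have poles only where $U$ does. A simple pole of $U=2f_1'$ is impossible. A pole of order $r>2$ would give every $f_i$ a pole of order $i(r-1)$, contradicting $f_{g+1}=0$. Hence $U\sim c/t^2$ and $f_i=c_it^{-i}+O(t^{1-i})$, with
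\[
2(i+1)c_{i+1}=\big(i(i+1)-c\big)c_i .
\]
Termination requires the familiar condition $c=\ell(\ell+1)$.

The residue of $te^{2\omega t}(DF)^2$ is a polynomial in $\omega$ of degree at most $2g-2$. The coefficient of $\omega^{2g-2}$ is $r_{-2}$, where $\chi^2=\sum r_mx^m$ and $\chi=e^x\sum c_ix^{-i}$. The function $\chi$ solves $\chi_{xx}=(1+c/x^2)\chi$, so
\[
(\chi^2)_{xxx}=4(1+c/x^2)(\chi^2)_x-4c\chi^2/x^3 .
\]
The $x^{-3}$ term gives $r_{-2}=-cr_0/2$. The part of $\chi$ of parity $(-1)^{\ell+1}$ solves the same equation as $\chi$ and is $O(x^{\ell+1})$. Hence $\chi(x)^2=(-1)^\ell\chi(x)\chi(-x)+O(x)$ and $r_0=(-1)^\ell$. Substitution in (\ref{alres}), with $k^2=n^2/4-1$, gives (\ref{law}).

For $d\geq2$ the term with $\alpha_n$ cannot be cancelled by the term with $\beta_n$. For $d=1$ it can, and we now find when this happens.

\medskip
\noindent(III) {\it For one field in $d=1$, the amplitudes ${\cal A}_n$ are $o(p^2)$ at the threshold for all large $n$ if and only if $V$ is one of}
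\beq\label{list}
\frac{\phi^2}{2},\qquad \frac{1-\cos b\phi}{b^2},\qquad\frac{\cosh b\phi-1}{b^2},\qquad \frac{e^{2b\phi}+2e^{-b\phi}-3}{6b^2}.
\eeq

\medskip
In these models all tree amplitudes $2\to n$, $n\geq3$, vanish identically in $d=1$ \cite{noprod}. This gives one direction.

Conversely, let $A_n=\alpha_n+\beta_n=0$ for large $n$. For $n\ge3$ put $\eta=n^2\delta^2/2k^2$ in (\ref{kin}). By (\ref{ab}),
\beq\label{coll}
B_{n-1}=A_n+\frac{n(n-1)}{k^2}(\alpha_n+\beta_n)\,\delta^2+O(\delta^3).
\eeq
Let $h(n)$ be the coefficient of $\delta^2$ in $D(\omega_1)D(\omega_2)D(\omega_3)B_{n-1}/(n-1)!$. By (\ref{res}), $k^2h(n)$ is an exponential polynomial. It vanishes for large $n$, and hence for all $n\geq3$. If $A_n\neq0$ for some $n\ge3$, then $D$ has a simple zero at $-n/2$, and
\[
h(n)=-\big(\partial_\omega D(-n/2)\big)^2D(1)\,\frac{A_n}{(n-1)!}\neq0 .
\]
This contradiction shows that $A_n=0$ for all $n\ge3$. Then $D(-3/2)\ne0$, and $h(3)=0$ gives $\alpha_3+\beta_3=0$.

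It remains to evaluate this condition. Let $V_r$ be the $r$-th derivative of $V$ at zero. Then $U_1=V_3$, $U_2=V_3^2/6+V_4/2$ and $T=V_3+V_4z+T_2z^2+\dots$. With $x=1/(1+2\omega)$ and $y=1/(2+2\omega)$,
\[
F=1+V_3xz+\tfrac12\big[V_3^2x+(U_2-V_3^2)y\big]z^2+\dots
\]
In $B_2$ we have $\sum 1/x_i=-1$, so $\sum_{i<j}x_ix_j=-x_1x_2x_3$ and
\[
B_2=2T_2+V_3\Big[(2V_4+V_3^2)\sum x_i+(U_2-V_3^2)\sum y_i-2V_3^2\,x_1x_2x_3\Big].
\]
Along $\delta^2=5\eta/18$ the quantities $\sum x_i$, $\sum y_i$ and $x_1x_2x_3$ change, to first order in $\eta$, by $0$, $-25\eta/72$ and $-25\eta/216$. Therefore
\beq\label{five}
\alpha_3+\beta_3=\frac{25}{192}\,V_3\,(3V_3^2-V_4).
\eeq
So either $V_3=0$ or $V_4=3V_3^2$, and every such pair $(V_3,V_4)$ occurs in (\ref{list}). Since $A_n$ equals $V_{n+2}$ plus a polynomial in lower couplings, the conditions $A_n=0$, $n\geq3$, fix all the remaining couplings. This proves (III).

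These statements also settle the case of more moving particles. Suppose that the amplitudes with a fixed number $r\ge3$ of moving particles vanish whenever sufficiently many others are at rest. Bringing $r-3$ final particles to rest gives $A_n=\alpha_n=\beta_n=0$ for large $n$ if $d\geq2$, and $A_n=\alpha_n+\beta_n=0$ if $d=1$. A theory of one field is then free in the first case and belongs to (\ref{list}) in the second.

\bigskip
\noindent{\bf 5.} Consider now the three polynomial examples. In each of them $U=\ell(\ell+1)\mu^2/\sinh^2x$ with $x=\mu\tau$:
\[
\begin{array}{l|c|c|c|c|c}
 & V & \Phi & T & \ell & \mu\\ \hline
\mbox{Higgs} & \frac12\phi^2(1+\phi)^2 & z/(1-z) & -6\coth x & 2 & 1/2\\
\phi^4 & \frac12\phi^2+2\phi^4 & z/(1-z^2) & -24/\sinh x & 2 & 1\\
\phi^3 & \frac12\phi^2+2\phi^3 & z/(1-z)^2 & 12 & 3 & 1/2
\end{array}
\]
Other couplings are obtained by $V\to V(\lambda\phi)/\lambda^2$, which multiplies ${\cal A}_n$ by $\lambda^n$. For a Higgs field with vacuum value $v$ one has $\lambda=1/2v$.

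With $\nu=\omega/\mu$ and $y=-\coth x$, the Baker functions are the P\"oschl--Teller solutions $\psi=e^{\nu x}H_\ell/[(\nu+1)\cdots(\nu+\ell)]$, where
\[
H_2=3y^2+3\nu y+\nu^2-1,\qquad H_3=15y^3+15\nu y^2+(6\nu^2-9)y+\nu^3-4\nu .
\]
We need the residue (\ref{res}) at $x=0$. In $\phi^4$ theory the second pole, $z=-1$, doubles it for odd $n$ and cancels it for even $n$.

Split $e^{\nu x}H_\ell=f+\tilde f$, where $f$ has parity $(-1)^\ell$ in $x$ and $\tilde f$ has the opposite parity. Both parts solve (\ref{baker}), so $\tilde f=O(x^{\ell+1})$. In the product of $T$ and three Baker functions, the terms with one $\tilde f$ are even and those with more are regular. Only $Tf_1f_2f_3$ has a residue. Put $s=\sinh^2x$ and
\[
f=(-1)^\ell(2\ell-1)!!\;\frac{\cosh^\epsilon x}{\sinh^\ell x}\;u(s),\qquad u=\sum_ju_js^j,\qquad u_0=1,
\]
with $\epsilon=0$ for the Higgs model and $\epsilon=1$ otherwise. Equation (\ref{baker}) becomes
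\[
2(j+1)(2j+1-2\ell)\,u_{j+1}=\big(\nu^2-(2j+\epsilon-\ell)^2\big)u_j .
\]
In terms of $q=\vec p^{\,2}/\mu^2$, the three cases give respectively
\begin{align*}
u&=1-\frac{q}{6}s+\frac{q(q+4)}{24}s^2+\frac{q^2(q+4)}{144}s^3+\dots,\\
u&=1-\frac{q}{6}s+\frac{q^2}{24}s^2+\frac{q^2(q-8)}{144}s^3+\dots,\\
u&=1-\frac{q}{10}s+\frac{q(q+4)}{120}s^2-\frac{q^2(q+4)}{720}s^3-\frac{q^2(q+4)(q-12)}{5760}s^4+\dots
\end{align*}

Let $\Pi(s)$ be the product of the series $u$ for the three legs. Put $I_1=\sum q_i$, $I_3=q_1q_2q_3$ and $\Delta=\sum q_i^2-2\sum_{i<j}q_iq_j$. The residue of $s^j\coth x$ at $x=0$ is $\delta_{j0}$. Hence $(B_n/n!)\prod_i(\nu_i+1)\cdots(\nu_i+\ell)$ equals respectively
\begin{align*}
324\,[s^3]\,\Pi&=324\Big(\frac{\Delta(I_1+4)}{144}+\frac{I_3}{27}\Big),\\
1296\,[s^3]\,(1+s)\Pi&=1296\Big(\frac{\Delta(I_1-2)}{144}+\frac{I_3}{27}\Big),\\
81000\,[s^4]\,(1+s)\Pi&=\frac{9}{16}\big(400\Delta-5\Delta^2-20\Delta I_1^2-128I_1I_3\big).
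\end{align*}
The three spatial momenta form a triangle. Introduce
\[
S=\vec p_1^{\,2}+\vec p_2^{\,2}+\vec p_3^{\,2},\qquad P=\vec p_1^{\,2}\,\vec p_2^{\,2}\,\vec p_3^{\,2},\qquad G=\vec p_1^{\,2}\,\vec p_2^{\,2}-(\vec p_1\cdot\vec p_2)^2 ,
\]
so that $\Delta=-4G/\mu^4$. For all $n\ge1$ and arbitrary momenta of the three particles we obtain
\begin{align}
\mbox{Higgs:}\quad B_n&=24\,n!\;\frac{4P-3G(S+1)}{\prod_i(\omega_i+1)(2\omega_i+1)},\label{BH}\\
\phi^4:\quad B_n&=12\,n!\;\frac{4P-3G(S-2)}{\prod_i(\omega_i+1)(\omega_i+2)}\qquad(n\mbox{ odd}),\label{B4}\\
\phi^3:\quad B_n&=72\,n!\;\frac{5G(4S^2-4G-5)-32SP}{\prod_i(\omega_i+1)(2\omega_i+1)(2\omega_i+3)}.\label{B3}
\end{align}
For imaginary $\omega_i$, the integral of the same product across a kink is the three-meson vertex. It is known in closed form for the double well \cite{kink}, so (\ref{BH}) is the counterpart of that result in the vacuum sector.

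Near the threshold $P\simeq k^4\vec p^{\,2}$, $G\simeq k^2p_\perp^2$ and $S\simeq2k^2$, with $k^2=n^2/4-1$. The energies tend to $(-n/2,-n/2,1)$. Substituting these in $B_{n-1}$ and multiplying by $n/(n-1)$, as in section 2, we find for arbitrary small final momenta
\beq\label{thr}
{\cal A}_n=C_n\sum_{i=1}^n\big(a_n\,p_{i\parallel}^2-b_n\,p_{i\perp}^2\big)+O(p^4),
\eeq
\[
\renewcommand{\arraystretch}{2.2}
\begin{array}{l|c|c|c}
 & C_n & a_n & b_n\\ \hline
\mbox{Higgs},\ n\ge3 & \dfrac{2\,n!\,(n+2)}{(n-1)^3(n-2)} & 2(n^2-4) & n^2+2\\
\phi^4,\ n=6,8,\dots & \dfrac{4\,n!\,(n+2)}{(n-1)(n-2)(n-4)^2} & 2(n^2-4) & n^2-16\\
\phi^3,\ n\ge4 & -\dfrac{12\,n!\,(n+2)}{5(n-1)^3(n-2)(n-3)^2} & 4(n^2-4)^2 & (n^2+1)(n^2-9)
\end{array}
\]
Every one of these zeros is thus exactly of second order. As a check, $\alpha_n=C_n(a_n+b_n)$ behaves as $(n-1)!$ times $6$, $12$ and $-12$, in agreement with (\ref{law}). For the Higgs model $C_3a_3=75$, in agreement with (\ref{five}) at $V_3=6$, $V_4=12$.

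The quadratic forms (\ref{thr}) are indefinite for $d\geq2$. So the amplitudes summed over all orderings do have real zeros above the threshold. With one moving final particle, these lie on the curve where the numerator of (\ref{BH}), (\ref{B4}) or (\ref{B3}) vanishes. This curve leaves the threshold at an angle $\theta$ to the beam given by $\tan^2\theta=a_n/b_n$.

We can also find the tree cross sections in $d=3$. Let $E\simeq\frac12\sum\vec p_i^{\,2}$ be the energy above the threshold. To leading order the phase space is uniform on a sphere of radius $\sqrt{2E}$ in $3n-3$ dimensions, with total weight
\[
\Gamma_n=\frac{(E/2\pi)^{(3n-5)/2}}{2^n\,n^{3/2}\,\Gamma\big(\frac{3n-3}{2}\big)} .
\]
The mean square of a quadratic form $Q$ on this sphere is $4E^2[({\rm tr}\,Q)^2+2\,{\rm tr}\,Q^2]/[(3n-3)(3n-1)]$. Dividing by the flux $4kn$ and by $n!$, we get at fixed $n$
\beq\label{sigma}
\sigma_{2\to n}=\frac{2C_n^2\big[(n-1)(a_n-2b_n)^2+2a_n^2+4b_n^2\big]}{3n(3n-1)\sqrt{n^2-4}\;n!}\;E^2\,\Gamma_n\,\big(1+O(E)\big).
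\eeq
The cross section opens as $E^{(3n-1)/2}$. For the Higgs model the square bracket equals $12n(n^3-4n+12)$.

The derivation of (\ref{law}) also applies when the incoming pair belongs to a second field in which the potential is even. That field then runs only along the path between the incoming legs, $U$ is the shift of its squared mass, and (\ref{nonres}) is not needed for it. This covers the $W$ bosons of \cite{gs} when all momenta lie in a plane and both polarizations are normal to it. In that case the normal component of the field obeys the scalar equation with squared mass $m_W^2(1+2\phi)^2$. Nullification occurs at $4m_W^2=N(N+1)$ with integer $N$ \cite{vol}, and $U$ has a single pole, at $z=1$, with $\ell=N$. Up to the sign convention for polarizations,
\beq
\alpha_n(WW\to nH)=(-1)^NN(N+1)\,(n-1)!\,\big(1+O(1/n)\big).
\eeq

\bigskip
\noindent{\bf 6.} Some questions are left open. All our results concern tree amplitudes, and (\ref{exp}) and (\ref{sigma}) are expansions at fixed $n$; we have not estimated the remainders uniformly in $n$. With four moving particles a Green function of the background appears, and the contour argument of section 3 no longer applies directly. We have not treated fermions, longitudinal vector bosons or masses violating (\ref{nonres}), and (III) has been proved only for one field.

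Finally, at large $n$ the form (\ref{thr}) becomes traceless in $d=3$ for the quartic theories and in $d=5$ for the cubic one. These are the dimensions in which the respective interactions are conformal. It would be interesting to derive this from the geometry of the singularity surface of the classical field, whose role was raised as a question in \cite{gs}.

\end{document}
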